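\documentclass[fleqn,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\def\vol{\mathrm{vol}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf The randomness needed to estimate the volume\\ and the surface area of a convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume and the surface area of a convex set in $\R^n$, given by a membership oracle, can be estimated in polynomial time with random bits but not without them. This paper determines how many bits are needed. For relative error $\eps$, we show that $(\frac12+o(1))\,n\log_2(n/\eps)$ bits are necessary and sufficient. More generally, with $b$ bits the best possible running time is $(n/\eps)^{n/2+o(n)}/2^b$, for every $b$ below this threshold.
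\end{abstract}

\section{Introduction}

Markov chains give polynomial-time algorithms for estimating the volume \cite{DFK} and the surface area \cite{DGH} of a convex body, whereas deterministic algorithms need exponentially many membership queries \cite{Elekes,BF87}. Dieker and Vempala \cite{DV} point to this contrast as the reason for studying such chains, their own aim being to measure the boundary of a body by means of stochastic billiards.

\paragraph{The amount of randomness.}
This paper asks how much randomness the contrast actually requires. There are three reasons to want an exact answer.

\begin{enumerate}
\item Volume estimation is the standard example in which randomness provably gives an exponential speedup. The number of queries has been reduced steadily, most recently to $\tilde O(n^3)$ \cite{LPST}, but to our knowledge the number of random bits has not been determined.

\item An algorithm with $b$ random bits becomes deterministic at a cost of $2^b$. For constant relative error, the deterministic algorithm of \cite{Dadush} takes time $n^{n+o(n)}$, while the lower bound of \cite{BF88} is $n^{n/2-o(n)}$. The first exponent is the cost of a grid fine enough to count the volume, so matching the second requires a much coarser discretization.

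\item It is suggested in \cite{DV} that chaotic dynamics might be useful for sampling. Such a system is invertible and draws its randomness from its initial state. It is natural to ask how much entropy that state must have.
\end{enumerate}

\paragraph{An invertible walk.}
The main contribution of this paper is a polynomial-time algorithm whose number of random bits is optimal, including the leading constant. Informally, it works as follows. After an affine map, we integrate out $o(n)$ pseudorandom directions. The logarithm of the resulting marginal has a Lipschitz constant that is smaller than before by a factor of nearly $\sqrt n$, which permits a grid that is coarser by the same factor. The marginal may still vary enormously within one cell of this grid. Nevertheless, convexity forces the Riemann sum to be accurate to second order and the grid walk to mix rapidly. We realize the walk as a product of permutations of a finite set, so that nearly all of the random bits are spent on the initial state.

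We make no attempt to optimize the polynomial in the running time. Our results also leave open how many bits are needed for large approximation factors, and whether any are needed for polytopes given by explicit inequalities.

\paragraph{Related work.}
The generator of Nisan and Zuckerman \cite{NZ} simulates one run of a lattice walk with a seed proportional to the length of its state. This suggests the order $n\log(n/\eps)$, but it loses a constant factor on top of the factor two lost by the usual grid. Grid walks for logconcave functions go back to Applegate and Kannan \cite{AK}, whose analysis needs the function to be nearly constant on each cell.

Several of our ingredients are known. The convex program for positioning the body follows Dadush and Vempala \cite{DadushV}, and Lemma~\ref{lem:quotient} is a weak, derandomized form of Milman's low $M^*$ estimate \cite{AGM}. We use simulated tempering \cite{MP}, derandomized squaring \cite{INW,RV}, and the random rounding of Saks and Zhou \cite{SZ}. The idea of reusing the entropy of a state with the help of probability estimates appears in \cite{RR}. The lower bound adapts the argument of \cite{Elekes,BF87,BF88}. What is new is the use of a marginal to coarsen the grid, the analysis of the coarse grid in Sections~\ref{sec:cell} and~\ref{sec:cond}, and a simulation that loses nothing in the leading term.

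\paragraph{The model.}
A convex body $K\subseteq\R^n$ is given by a membership oracle and numbers $r_0,R_0$ with $r_0B^n\subseteq K\subseteq R_0B^n$. To \emph{estimate} a quantity means to output it within a factor $1\pm\eps$ with probability at least $3/4$. \emph{Polynomial} means polynomial in $n$, $1/\eps$ and the encoding length of $r_0,R_0$.

By the ellipsoid method \cite{GLS}, the following can be done in deterministic polynomial time: finding an affine map after which $B^n\subseteq K\subseteq n^2B^n$, evaluating the gauges of $K$ and $K+tB^n$, and minimizing Lipschitz convex functions over well-bounded convex sets. The last two are done up to an exponentially small error. Our arguments tolerate such errors, including those from approximating orthonormal bases, and we suppress them.

\paragraph{Notation.}
We write $|\cdot|$ for the Euclidean norm, $B^n$ for its unit ball, $\|x\|_K=\inf\{t>0:x\in tK\}$ for the gauge of $K$, and $\vol(\partial K)$ for the surface area. The vector $g$ is standard Gaussian and $\xi$ is uniform on $\{\pm1\}^n$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $n$ is at least a large constant. We put
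\[
\ell=\log(n/\eps),\qquad \beta=\tfrac n2\log_2(n/\eps).
\]

\section{The algorithm and our main results}

This section outlines the algorithm, states our results, and proves the lower bound. The algorithm is based on the identity $\int e^{-\|x\|_K}dx=n!\,\vol(K)$.

\vspace{3mm}
\begin{mdframed}
{\bf Estimating $\vol(K)$ with few random bits}
\begin{enumerate}
\item Find a good affine position for $K$, using $O(n)$ bits.
\item Choose a subspace $F$ of dimension at most $\lceil n/\ell\rceil$, using $O(n)$ bits.
\item Fix one seed of $O(n)$ bits, and use it whenever $f(y)=\int_Fe^{-\|y+z\|_K}dz$ has to be evaluated.
\item Estimate the sum of $f$ over a coarse grid in $F^\perp$ by an invertible walk with a random initial state.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:main}
Let $2^{-\sqrt n}\le\eps\le1/2$.
\begin{enumerate}
\item[(a)] The volume and the surface area of a convex body in $\R^n$ can be estimated in polynomial time with
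\[
\tfrac n2\log_2(n/\eps)+Cn\log\log(n/\eps)
\]
random bits.
\item[(b)] For every integer $b\ge0$, they can be estimated with $b$ random bits in polynomial space and in time $\max\{1,2^{\beta-b}\ell^{Cn}\}$ times a polynomial.
\end{enumerate}
\end{theorem}

Steps 3 and 4 both rely on the next proposition. In Step~4 the values of the integrand are themselves estimates, so the proposition allows an oracle that occasionally fails.

\begin{prop}\label{prop:int}
There are a constant $C_0$ and an algorithm with the following properties. Let $d,R,D\ge1$, $0<\eps\le 1/2$, and $N=dRD/\eps$. Let $V:\R^d\to\R$ be convex and $1$-Lipschitz, with
\[
V(0)\le D,\qquad V(y)\ge|y|/R-D,\qquad Z:=\int e^{-V}\le\bar Z .
\]
Given $d,R,D,\eps,\bar Z$, the algorithm runs in time polynomial in $N$ and $|\log\bar Z|$, evaluates a function $\hat V$ at points of norm at most $C_0N^2$, and uses at most
\[
\log_2\bar Z+d\log_2\frac{\log N}{\sqrt\eps}+C_0(D+d+\log^2N)
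\]
random bits. Suppose that $\hat V$ is a random function, independent of these bits, such that at each such point $y$
\[
|\hat V(y)-V(y)|\le D\ \text{ always},\qquad P\big(|\hat V(y)-V(y)|>\eps/100\big)\le e^{-D}N^{-C_0}.
\]
Then the output is within a factor $1\pm\eps$ of $Z$ with probability at least $9/10$.
\end{prop}

Both parts of Theorem~\ref{thm:main} are optimal up to the lower-order term. This is so even for the bodies considered in \cite{DV}, where curvature at most $\mathcal C$ means that every boundary point lies on a ball of radius $1/\mathcal C$ contained in the body.

\begin{prop}\label{prop:lower}
Let $0<\eps\le1/2$. Suppose that an algorithm with at most $b$ random bits and $q$ queries estimates the volume, or the surface area, of every convex body with $\frac12B^n\subseteq K\subseteq B^n$ and curvature at most $2$. Then
\[
q\,2^b>\Big(\frac{n-1}{26\eps}\Big)^{(n-1)/2}.
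\]
In particular, $b+\log_2q\ge\beta-Cn$ for $\eps\ge2^{-\sqrt n}$.
\end{prop}

\begin{proof}
Let $X$ be the set of points of $B^n$ that are queried on input $B^n$ for some value of the random bits, so that $|X|\le q2^b$. Put
\[
K=\tfrac12\,\mathrm{conv}(X\cup\{0\})+\tfrac12B^n .
\]
This body is admissible and $X\subseteq K\subseteq B^n$. Hence the algorithm behaves identically on $K$ and on $B^n$. The quantities being estimated must therefore have ratio at least $(1-\eps)/(1+\eps)\ge e^{-3\eps}$.

Let $\theta=13\eps/(n-1)$ and suppose that $|X|\le(2\theta)^{-(n-1)/2}$. For $x\in B^n$, the unit vectors $u$ with $u\cdot x>1-\theta$ form a cap whose base has radius at most $\sqrt{2\theta}$. Its normalized measure is at most $\frac12(2\theta)^{(n-1)/2}$. So the support function of $K$ is at most $1-\theta/2$ on half of the sphere, and its mean is at most $1-\theta/4$. By the Alexandrov--Fenchel inequalities \cite{Schneider}, the ball maximizes volume and surface area for given mean width. Both ratios are thus at most $(1-\theta/4)^{n-1}<e^{-3\eps}$, a contradiction.
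\end{proof}

The upper bound uses three standard facts, for which we refer to \cite{Vadhan}.
\begin{enumerate}
\item[(F1)] For all $p$ and $\eta\le1/2$ there is an explicit regular multigraph on $\{0,1\}^p$, whose degree is a power of two and at most $\eta^{-C}$, and whose nontrivial normalized eigenvalues lie in $[-\eta,\eta]$. The average of a $[0,1]$-valued function over the neighbors of a random vertex is then an unbiased estimate of its mean, with variance at most $\eta^2$.
\item[(F2)] By taking the median along an expander walk, the failure probability of an estimator can be reduced from $1/4$ to $\gamma$ with $O(\log(1/\gamma))$ runs and $O(\log(1/\gamma))$ additional bits.
\item[(F3)] One can generate $m$ signs that are $t$-wise independent from $O(t\log m)$ bits, and up to $2^n$ pairwise independent copies of $\xi$ from $O(n)$ bits.
\end{enumerate}

\section{A Lipschitz marginal}

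This section implements Steps 1 and 2. We first find a position in which $K$ has small volume but contains a modest multiple of a typical Gaussian vector. We then show that a projection of such a body contains a ball of radius nearly $\sqrt n$.

\subsection{The position}

\begin{lemma}\label{lem:position}
In polynomial time and with $O(n)$ random bits, one can find an affine map after which, with probability at least $0.99$,
\begin{equation}\label{eq:position}
B^n\subseteq K\subseteq n^7B^n,\qquad \E\|g\|_{K\cap-K}\le C\sqrt{\log n},\qquad \vol(K)\le(\log n)^{Cn}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $B^n\subseteq K\subseteq n^2B^n$. Let $\mathcal D$ be the set of pairs $v=(x,T)$ with $|x|\le n^2$ and $T$ symmetric, $n^{-4}I\preceq T\preceq4n^2I$. Define
\[
\psi_\xi(v)=n^3\big(\|x+T\xi\|_K-1\big)_+-\log\det T+n^{-4}|x|^2,\qquad \Psi=\E\psi_\xi .
\]
On $\mathcal D$, with the Frobenius norm for $T$, each $\psi_\xi$ is $n^C$-Lipschitz and $\lambda$-strongly convex with $\lambda=n^{-4}/16$.

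{\bf Minimizing $\Psi$.}
Let $v^*$ be the minimizer of $\Psi$ on $\mathcal D$. Since $\xi$ has finite support, there are subgradients $p(\xi)\in\partial\psi_\xi(v^*)$ with $\E p(\xi)\cdot(v-v^*)\ge0$ for all $v\in\mathcal D$. Let $\hat\Psi$ and $\hat p$ be the averages of $\psi_\xi$ and $p(\xi)$ over polynomially many pairwise independent samples. For $v\in\mathcal D$,
\[
\hat\Psi(v)-\hat\Psi(v^*)\ge\tfrac\lambda2|v-v^*|^2-|\hat p-\E p|\,|v-v^*| .
\]
By Chebyshev's inequality, $|\hat p-\E p|$ is below any prescribed inverse polynomial with probability $0.99$. On this event, a sufficiently accurate minimizer $(x,T)$ of $\hat\Psi$ is so close to $v^*$ that $\Psi(x,T)\le\Psi(v^*)+1$. We compute such a pair.

{\bf A bound on the minimum.}
Let $x_0$ be the centroid of $K$ and $L_0=(K-x_0)\cap(x_0-K)$. We have $\vol(L_0)\ge2^{-n}\vol(K)$ by \cite{MilmanPajor}. Since $K-x_0\supseteq(K-K)/(n+1)$, also $n^{-1}B^n\subseteq L_0\subseteq2n^2B^n$.

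The theorem of Figiel, Tomczak-Jaegermann and Pisier says that every symmetric convex body has a linear image $L$ with $\E\|g\|_L\,\E\|g\|_{L^\circ}\le Cn\log n$, where $L^\circ$ is the polar body \cite{AGM}. With Urysohn's inequality, it gives a positive definite $T_1$ such that
\[
\E\|T_1g\|_{L_0}=1,\qquad \vol(T_1^{-1}L_0)\le(C\log n)^n .
\]
The first relation implies $T_1\preceq3n^2I$. Put $T_0=(T_1+n^{-3}I)/(C'\sqrt{\log n})$ for a large constant $C'$. Then $(x_0,T_0)\in\mathcal D$ and $\det T_0\ge\vol(K)(\log n)^{-Cn}$.

The norm $\|T_0\cdot\|_{L_0}$ has Gaussian mean at most $2/(C'\sqrt{\log n})$, and its Lipschitz constant is at most $\sqrt{\pi/2}$ times this mean. Jensen's inequality and Gaussian concentration give
\[
\E\big(\|T_0\xi\|_{L_0}-1\big)_+\le\E\big(\sqrt{\pi/2}\,\|T_0g\|_{L_0}-1\big)_+\le n^{-6}.
\]
Moreover, $\|x_0+y\|_K\le1+2n^2(\|y\|_{L_0}-1)_+$ for all $y$. Hence $\Psi(x_0,T_0)\le2-\log\det T_0$.

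{\bf The affine map.}
We now know that $\Psi(x,T)\le3-\log\det T_0$. It follows that $\det T\ge e^{-3}\det T_0$ and that $\E(\|x+T\xi\|_K-1)_+\le Cn^{-2}\log n$. Let
\[
K'=T^{-1}\big((1+1/n)K-x\big),\qquad L=K'\cap-K'.
\]
Then $\vol(K')\le(\log n)^{Cn}$, $K'\subseteq3n^6B^n$, and $P(\xi\in L)\ge0.98$ by Markov's inequality. In particular, $L$ has nonempty interior.

The inequality $\E\|\xi\|_L^2\le2(\E\|\xi\|_L)^2$ of \cite{LO} and the Paley--Zygmund inequality give $P(\|\xi\|_L\ge\frac12\E\|\xi\|_L)\ge1/8$. Therefore $\E\|\xi\|_L\le2$. For $u\in L^\circ$ we get $|u|/\sqrt2\le\E|u\cdot\xi|\le2$, so $L\supseteq\frac13B^n$. By the contraction principle, $\E\|g\|_L\le\E\max_i|g_i|\cdot\E\|\xi\|_L\le C\sqrt{\log n}$. Thus $3K'$ satisfies \eqref{eq:position}.
\end{proof}

\subsection{The subspace}

\begin{lemma}\label{lem:quotient}
Suppose that $K$ satisfies \eqref{eq:position}, and let $C\le k\le n/2$. With $O(k\log n)$ random bits one can choose a subspace $F$ with $1\le\dim F\le k$ such that, with probability at least $0.99$, the convex function
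\begin{equation}\label{eq:marginal}
V_F(y)=-\log\int_Fe^{-\|y+z\|_K}dz,\qquad y\in F^\perp,
\end{equation}
is $(1/\rho)$-Lipschitz, where $\rho=ck/\sqrt{n\log n}$.
\end{lemma}

\begin{proof}
Convexity is Pr\'ekopa's theorem. Let $F$ be the row space of a $k\times n$ matrix $\Xi$ of $8k$-wise independent signs. For unit vectors $u\in\R^n$, $v\in\R^k$ and even $p\le4k$, we have
\[
\E\big(|\Xi u|^2-k\big)^p\le\big(C\sqrt{kp}+Cp\big)^p,\qquad
\E\big(|\Xi^Tv|^2-n\big)^p\le\big(C\sqrt{np}+Cp\big)^p .
\]
Indeed, these moments are the same as for independent signs, and in that case the bounds are Bernstein's inequality for sums of subexponential variables.

The first bound, with $p$ a small multiple of $k$, gives $P(|\Xi u|^2\le k/2)\le e^{-c_1k}$ for a constant $c_1>0$. The second, with $p=4k$ and a $\frac12$-net of $5^k$ unit vectors, shows that $\Xi$ has operator norm at most $C_1\sqrt n$ except with probability $e^{-k}$.

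Let $L=K\cap-K$ and $t=\sqrt k/(2C_1\rho\sqrt n)$. Sudakov's inequality \cite{AGM} says that the set $\{u\in L^\circ:|u|=1/\rho\}$ has a $t$-net of size at most $\exp(C(\E\|g\|_L)^2/t^2)$. This is at most $e^{c_1k/2}$ if the constant in $\rho$ is small. So with probability $0.99$, every $u$ in this set satisfies
\[
|\Xi u|\ge\sqrt{k/2}\,/\rho-C_1\sqrt n\,t>0 .
\]
Then $L^\circ\cap F^\perp\subseteq\rho^{-1}B^n$. By polarity, the projection of $L$ on $F^\perp$ contains the ball of radius $\rho$. For each $h\in F^\perp$ there is therefore $z_0\in F$ with $\|\pm(h+z_0)\|_K\le|h|/\rho$. Replacing $z$ by $z+z_0$ in \eqref{eq:marginal} gives $|V_F(y+h)-V_F(y)|\le|h|/\rho$.
\end{proof}

\section{Single cell analysis}\label{sec:cell}

This section compares a logconcave density with its values on a grid. Let $U:\R^d\to\R$ be convex and $1$-Lipschitz with $Z_U=\int e^{-U}<\infty$, and let $0<\delta\le1/48$. Write $\mu_U$ and $\pi_U$ for the probability measures proportional to $e^{-U}$ on $\R^d$ and on $\delta\Z^d$. For a grid point $z$, let $Q_z=z+[-\delta/2,\delta/2]^d$, and let $\langle\cdot\rangle_z$ denote the average over $Q_z$. The \emph{dip} of $U$ at $z$ is
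\[
\omega(z)=\langle U\rangle_z-U(z)\ge0 .
\]
Jensen's inequality and a supporting hyperplane of $U$ at $z$ give, respectively,
\begin{equation}\label{eq:cell}
\delta^de^{-U(z)-\omega(z)}\le\int_{Q_z}e^{-U}\le\delta^de^{-U(z)+\delta^2/24}.
\end{equation}
A single dip can be of order $\delta\sqrt d$. The goal of this section is to show that large dips are very rare, whatever the dimension. We start by showing that $U$ cannot have much curvature on average.

\begin{lemma}\label{lem:det}
Let $W$ be smooth, convex and $1$-Lipschitz, and suppose that $\nabla^2W\preceq I/\tau$. Then
\[
\int e^{-W+\frac\tau2\Delta W}\le e^\tau\int e^{-W}.
\]
\end{lemma}

\begin{proof}
The map $x\mapsto x+\tau\nabla W(x)$ is a diffeomorphism of $\R^d$, and $W(x+\tau\nabla W(x))\le W(x)+\tau$. Its Jacobian is at least $e^{\tau\Delta W/2}$, because $\log(1+t)\ge t/2$ on $[0,1]$. The claim follows by a change of variables.
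\end{proof}

\begin{lemma}\label{lem:grid}
We have
\[
e^{-\delta^2/24}Z_U\le\delta^d\sum_{z\in\delta\Z^d}e^{-U(z)}\le e^{48\delta^2}Z_U
\qquad\text{and}\qquad
\pi_U(\omega>1)\le3e^{-1/(48\delta)} .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:cell}. We will prove that
\begin{equation}\label{eq:moment}
\delta^d\sum_ze^{-U(z)+(\theta-1)\omega(z)}\le e^{48\theta\delta^2}Z_U\qquad\text{for }1\le\theta\le1/(48\delta).
\end{equation}
The two extreme values of $\theta$ then give the remaining claims.

Let $U^t(x)=\E U(x+tg)$. For $t>0$ this function is smooth, convex and $1$-Lipschitz, and $\nabla^2U^t\preceq I/t$. As a function of $t\ge0$ it is convex and nondecreasing, with derivative $t\Delta U^t$.

For a convex function $W$ we have $W(z)\le\langle W\rangle_z\le\E W(z+\delta g)$. To see the second inequality, replace the coordinates one at a time, first by $\pm\delta/2$ and then by $\delta g_i$, using $\E|g_i|\ge1/2$. Consequently,
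\[
\langle U\rangle_z\le\langle U^\delta\rangle_z\le U^{2\delta}(z),\qquad U^{4\delta}(z)\le\langle U^{4\delta}\rangle_z .
\]
Put $\Phi(z)=\langle U^{4\delta}-U^\delta\rangle_z$. Convexity in $t$ gives
\[
U^{2\delta}(z)-U(z)\le U^{4\delta}(z)-U^{2\delta}(z)\le\Phi(z).
\]
Hence $\omega(z)\le\Phi(z)$ and $\langle U^{4\delta}\rangle_z-U(z)\le2\Phi(z)$.

Let $t$ be uniform on $[\delta,4\delta]$, so that $\Phi(z)\le12\delta^2\,\E_t\langle\Delta U^t\rangle_z$. With $\tau=48\theta\delta^2$ we obtain
\[
-U(z)+(\theta-1)\omega(z)\le-\langle U^{4\delta}\rangle_z+(\theta+1)\Phi(z)\le\E_t\big\langle-U^t+\tfrac\tau2\Delta U^t\big\rangle_z .
\]
By Jensen's inequality, the left side of \eqref{eq:moment} is at most $\E_t\int e^{-U^t+\frac\tau2\Delta U^t}$. Since $\tau\le\delta\le t$ and $U^t\ge U$, Lemma~\ref{lem:det} bounds this by $e^\tau Z_U$.
\end{proof}

\section{Conductance and the invertible walk}\label{sec:cond}

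This section proves Proposition~\ref{prop:int}. For a function $w\ge0$ on a lattice and a set $Y$, let $\mathrm{cut}_w(Y)$ be the sum of $\min\{w(x),w(x')\}$ over all nearest neighbors $x\in Y$, $x'\notin Y$. For a probability measure $\pi$, write $\pi^\wedge(Y)=\min\{\pi(Y),1-\pi(Y)\}$.

We use the isoperimetric inequality of Kannan, Lov\'asz and Simonovits \cite{KLS}, see also \cite{Bobkov}. It states that for a logconcave probability measure $\mu$, the boundary measure of a set $A$ is at least $c\,\mu^\wedge(A)/\int|x|\,d\mu$.

\begin{lemma}\label{lem:iso}
In the setting of Section~\ref{sec:cell}, every $Y\subseteq\delta\Z^d$ satisfies
\[
\mathrm{cut}_{\pi_U}(Y)\ge\frac{c\,\delta}{\int|x|\,d\mu_U}\Big(\pi_U^\wedge(Y)-3e^{-1/(48\delta)}\Big).
\]
\end{lemma}

\begin{proof}
Let $A=\bigcup_{z\in Y}Q_z$. As in \eqref{eq:cell}, the integral of $e^{-U}$ over a facet of $Q_z$ is at most $2\delta^{d-1}e^{-U(z)}$. This holds for both cells that share the facet. By Lemma~\ref{lem:grid}, the boundary measure of $A$ is therefore at most $C\,\mathrm{cut}_{\pi_U}(Y)/\delta$. On the other hand, \eqref{eq:cell} gives $\mu_U^\wedge(A)\ge c(\pi_U^\wedge(Y)-\pi_U(\omega>1))$. The claim follows from the isoperimetric inequality and Lemma~\ref{lem:grid}.
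\end{proof}

We also need a standard form of Cheeger's inequality that ignores small sets.

\begin{lemma}\label{lem:mix}
Let $P$ be a finite lazy reversible chain with stationary law $p$. Suppose that the stationary flow out of every set $Y$ is at least $\phi\,(p^\wedge(Y)-s)$, where $0<\phi\le1$. If the initial law satisfies $\nu\le Hp$, then for every $Y$,
\[
|\nu P^t(Y)-p(Y)|^2\le H\big((1-\phi^2/8)^t+4s\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the Dirichlet form. If $0\le f\le1$ and $p(f>0)\le1/2$, integrating the hypothesis over the level sets of $f^2$ and applying Cauchy--Schwarz gives $\phi(\E f^2-s)\le(2\mathcal E(f)\,\E f^2)^{1/2}$. Thus $\E f^2\le8\phi^{-2}\mathcal E(f)+2s$. Splitting at a median, we get $\Var f\le8\phi^{-2}\mathcal E(f)+4s$ whenever $0\le f\le1$. Laziness gives $\Var(Pf)\le\Var f-\mathcal E(f)$, so $\Var(P^t1_Y)\le(1-\phi^2/8)^t+4s$ by induction. Cauchy--Schwarz finishes the proof.
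\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Let $\alpha$ be a large constant, to be fixed below, and put
\[
s=N^{-\alpha},\qquad \delta=\frac{\sqrt\eps}{200\,\alpha\log N},\qquad \Theta=2(D+d+1+\alpha\log N),\qquad R_1=R(\Theta+D).
\]

{\bf The levels.}
For $0\le i\le J=\lceil R_1+3D\rceil$, let
\[
U_i(y)=\max\{V(y),\,|y|+2D-i\},\qquad Z_i=Z_{U_i},\qquad \pi_i=\pi_{U_i}.
\]
These functions are convex and $1$-Lipschitz. We have $U_0(y)=|y|+2D$, $U_J=V$ on $R_1B^d$, and $Z_{i-1}\le Z_i\le\min\{eZ_{i-1},Z\}$.

Let $U$ be $V$ or one of the $U_i$. From $U(y/2)\le U(y)/2+D$ we get $\int e^{-U/2}\le2^de^DZ_U$. By Markov's inequality and Lemma~\ref{lem:grid}, applied to $U$ and $U/2$, the set $\{U\ge\Theta\}$ has measure at most $s$ under both $\mu_U$ and $\pi_U$. This set contains the complement of $R_1B^d$, so $Z_J\ge(1-s)Z$. Jensen's inequality gives $\int U\,d\mu_U\le2D+2d$, and hence $\int|x|\,d\mu_U\le5N$.

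{\bf Integer weights.}
Define $\hat U_i$ like $U_i$, with $\hat V$ in place of $V$, and note that $\hat U_0=U_0$. Let $M=\lceil200e^\Theta/\eps\rceil$. For a grid point $z\in R_1B^d$, let $a_i(z)$ be a nonnegative integer in $[Me^{-\hat U_i(z)}-2,\,Me^{-\hat U_i(z)}]$, computed by a fixed rule. Let $a_i(z)=0$ at all other grid points, and let $A_i=\sum_za_i(z)$.

We can take $a_0(z)$ to depend only on the polynomially bounded integer $|z/\delta|^2$. Dynamic programming over the coordinates then computes $A_0$, and every lexicographic partial sum of $a_0$, in polynomial time.

Let $X$ be the set of grid points in $R_1B^d$ at which $|\hat V-V|>\eps/100$. If $C_0$ is large in terms of $\alpha$, Markov's inequality shows that with probability $0.99$ we have $\pi_i(X)\le se^{-D}$ for all $i$. We fix such a $\hat V$ from now on.

Outside the set $X_i=X\cup\{U_i\ge\Theta\}$, we have $a_i=(1\pm\eps/50)Me^{-U_i}$. Moreover, $\pi_i(X_i)\le2s$ and $\sum_{z\in X_i}a_i(z)\le3sM\sum_ze^{-U_i(z)}$. Lemma~\ref{lem:grid} now gives
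\begin{equation}\label{eq:Ai}
A_i=(1\pm\eps/10)\,M\delta^{-d}Z_i .
\end{equation}
It therefore suffices to estimate $A_J$ within a factor $1\pm\eps/2$. By \eqref{eq:Ai}, $A_i/A_{i-1}\in[1/2,4]$ and
\[
A_i\le2^S,\qquad\text{where } S=\lceil\log_2(2M\delta^{-d}\bar Z)\rceil .
\]
The law $\hat\pi_i=a_i/A_i$ is within a factor $2$ of $\pi_i$ outside $X_i$, and $\hat\pi_i(X_i)\le4s$. Discarding the edges that meet $X_i$ in Lemma~\ref{lem:iso}, we obtain
\begin{equation}\label{eq:cut}
\mathrm{cut}_{\hat\pi_i}(Y)\ge\kappa\,\hat\pi_i^\wedge(Y)-Cds,\qquad\text{where }\kappa=c\delta/N .
\end{equation}
Since $\pi_{i+1}\ge\pi_i/e$, we also have
\begin{equation}\label{eq:overlap}
\sum_z\min\{\hat\pi_i(z),\hat\pi_{i+1}(z)\}\ge1/8 .
\end{equation}

{\bf The chain.}
The algorithm estimates $A_1,\dots,A_J$ in turn. Consider stage $I$, and suppose for now that we know integers $m_0,\dots,m_I\ge0$ with
\begin{equation}\label{eq:balance}
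2^{S+1}\le2^{m_i}A_i\le2^{S+6}.
\end{equation}
Give $x=(i,z)\in\Z\times\delta\Z^d$ the weight $w(x)=2^{m_i}a_i(z)$ if $0\le i\le I$, and weight zero otherwise. Let $p$ be the law proportional to $w$. Every level $0,\dots,I$ has probability at least $c/J$, and
\begin{equation}\label{eq:ratio}
p(\text{level }I)/p(\text{level }0)=2^{m_I-m_0}A_I/A_0 .
\end{equation}
The edges of the lattice split into $2(d+1)$ perfect matchings, one for each direction and parity. Pad this list with empty matchings until its length is a power of two between $4(d+1)$ and $8(d+1)$. Let $P$ be the Metropolis chain for $p$ that picks a random matching from the list and proposes the partner of the current state, if it has one. This chain is lazy and reversible.

We claim that every set $Y$ satisfies
\[
2^{-S}\mathrm{cut}_w(Y)\ge\tfrac\kappa{32}\,p^\wedge(Y)-Cds .
\]
Let $Y_i$ be the part of $Y$ on level $i$, and let $e_*=\max_i\hat\pi_i^\wedge(Y_i)$. The left side is at least $\kappa e_*-Cds$ by \eqref{eq:cut}. This proves the claim if $e_*\ge1/32$. It also proves the claim if all $\hat\pi_i(Y_i)$ are on the same side of $1/2$, since then $p^\wedge(Y)\le e_*$. In the remaining case there are two adjacent levels on which $Y$ has probabilities above $31/32$ and below $1/32$. By \eqref{eq:overlap}, the edges between them contribute at least $1/16$.

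Lemma~\ref{lem:mix} thus applies with $\phi=c\kappa/(dJ)$ and with $Cds/\kappa$ in place of $s$. Put $H=64(J+1)$ and $\zeta=c'\eps/J^2$, where $c'$ is a small constant. The quantities $d$, $J$, $1/\kappa$ and $1/\eps$ are at most $(\alpha N)^C$. We can therefore fix $\alpha$, and a power of two $t\le N^{O(1)}$, such that $t$ steps of $P$ from any law $\nu\le Hp$ reproduce all probabilities under $p$ within $\zeta$.

{\bf Making the steps invertible.}
Let $\Omega$ be the set of pairs $(x,j)$ with $j$ an integer and $0\le j<w(x)$. Then $|\Omega|\le H2^S$. A \emph{label} consists of a matching from the list and an integer $0\le r<2^b$, where $b=O(\log N)$ satisfies $t2^{1-b}\le\zeta$. It acts on $(x,j)\in\Omega$ in two moves.
\begin{enumerate}
\item Replace $j$ by $j+\lfloor r\,w(x)/2^b\rfloor$ modulo $w(x)$.
\item If $x$ has a partner $x'$ in the matching and $j<w(x')$, replace $x$ by $x'$.
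\end{enumerate}
The first move is a rotation for each $x$ and the second is an involution, so every label acts as a permutation of $\Omega$.

For uniform $r$, the proposal is accepted with probability $\min\{1,w(x')/w(x)\}\pm2^{1-b}$, whatever the old value of $j$. Hence, under $t$ independent labels, the law of $x$ stays within total variation distance $\zeta$ of its law under $P$.

We start from the uniform law $\nu$ on the first $2^S$ elements of $\Omega$ on level $0$, in lexicographic order. It can be sampled from $S$ bits by means of the partial sums of $a_0$, and its $x$-marginal is at most $Hp$.

{\bf Choosing the labels.}
Let $\Lambda_0$ be the set of labels, and let $\Pi_\lambda$ be the permutation matrix of $\lambda\in\Lambda_0$. Let $\Lambda_{m+1}$ be the set of directed edges of the graph from (F1) on $\Lambda_m$, with $\eta=\zeta/(t\sqrt H)$. To an edge from $\lambda$ to $\lambda'$ assign the matrix $\Pi_\lambda\Pi_{\lambda'}$. Let $P_m$ be the average of the matrices over $\Lambda_m$.

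For unit vectors $u,v$, the vectors $\Pi_\lambda^Tu$ and $\Pi_{\lambda'}v$ are again unit vectors. Apply the eigenvalue bound to each of their coordinates, as functions of $\lambda$ and $\lambda'$, and sum with Cauchy--Schwarz. This gives $\|P_{m+1}-P_m^2\|\le\eta$ in operator norm. For $2^m=t$ we conclude that $\|P_m-P_0^t\|\le t\eta$.

Replacing the $t$ independent labels by one random element of $\Lambda_m$ therefore changes the probability of any event by at most $t\eta\,(|\Omega|/2^S)^{1/2}\le\zeta$. A run is now determined by a seed of $S+O(\log^2N)$ bits, and it ends on each level with the correct probability up to $3\zeta$.

We average over the neighbors of one random seed in a graph from (F1) with $\eta=\zeta/(20\sqrt J)$. This takes no further bits. Except with probability $1/(100J)$, it gives both probabilities in \eqref{eq:ratio} within $4\zeta$. If $c'$ is small, we obtain $A_I$ with relative error at most $\eps'=\eps/(10^4J)$.

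{\bf Using one seed for all stages.}
It remains to choose the $m_i$ without making them depend on the seed. Let $u$ be uniform on the multiples of $2^{-b}$ in $[0,1)$. Put $A_{-1}=A_0$ and
\[
m_i=S+3-\lfloor\log_2A_{i-1}+u\rfloor .
\]
These integers lie in $[0,S+3]$, satisfy \eqref{eq:balance}, and depend only on $\hat V$ and $u$. So with probability $0.99$, a single seed succeeds in all $J$ stages when they are run with these values. Also, since $2^{-b}\le\eps'$, with probability $0.99$ none of the numbers $\log_2A_i+u$ is within $2\eps'$ of an integer.

The algorithm computes $m_i$ from its estimate of $A_{i-1}$, and gives up if the result is outside $[0,S+3]$. On the two events just described, induction shows that it always obtains the values above. It outputs $\delta^d/M$ times its estimate of $A_J$. The total failure probability is at most $0.03$. The number of random bits is $S+O(\log^2N)$, which is the stated bound because $\log M=O(D+d+\log N)$.
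\end{proof}

\section{Volume and surface area}

We now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Volume.}
We allow $\eps\ge2^{-2\sqrt n}$ here, so that still $\ell^2=O(n)$. Let $k=\lceil n/\ell\rceil$. Lemmas~\ref{lem:position} and~\ref{lem:quotient} use $O(n)$ bits, and we assume that both succeed. Imposing the time and bit bounds below as cutoffs takes care of the other case. Let $k'=\dim F$ and $d=n-k'$, and note that $1\le\int_Fe^{-|z|}dz\le(2k)^k$.

We will apply Proposition~\ref{prop:int} on $F^\perp$ to the $1$-Lipschitz function $V(y)=V_F(\rho y)$, for which
\[
Z=n!\,\vol(K)\,\rho^{-d}\le\bar Z:=n^n(\log n)^{Cn}\rho^{-d}.
\]
For $y\in F^\perp$ and $z\in F$, \eqref{eq:position} gives $\|z\|_K\le|z|$ and $\|y+z\|_K\ge(|y|+|z|)/(2n^7)$. Hence
\[
V(0)\le0,\qquad V(y)\ge\rho|y|/(2n^7)-k\log(4kn^7).
\]
We may thus take $R=n^8$ and $D=C_2n$, where $C_2$ is a large constant. Then $\log N=O(\ell)$.

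To construct $\hat V(y)$ for $|y|\le C_0N^2$, first compute a point $x$ that minimizes the gauge on $\rho y+F$ to within $1$. Let $q=\|x\|_K\le\rho|y|+1$, and put
\[
W(z)=\|x+z\|_K-q\quad(z\in F),\qquad\text{so that}\qquad V(y)=q-\log\int_Fe^{-W}.
\]
The function $W$ is convex and $1$-Lipschitz, with $W(0)=0$ and $W\ge-1$. Also $W\ge1$ on the sphere of radius $R'=n^7(2q+1)$. Convexity gives $W(z)\ge|z|/R'-2$ everywhere, and so
\[
1\le\int_Fe^{-W}\le e^2(2kR')^k .
\]
The logarithm of the right side is at most $Cn+Ck\log C_2$. For large $C_2$ we thus have $|V(y)-q|\le D/2$.

Apply Proposition~\ref{prop:int} to $W$, whose values we can compute, with accuracy $\eps/200$. This takes $O(k\ell+\ell^2)=O(n)$ bits. By (F2), another $O(n)$ bits reduce the failure probability to $e^{-D}N^{-C_0}$. Let $\hat V(y)$ be the resulting estimate of $V(y)$, truncated to $[q-D/2,q+D/2]$. We use the same $O(n)$ bits for every $y$. Then $\hat V$ is a random function that satisfies the hypotheses of Proposition~\ref{prop:int}.

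We conclude that $Z$, and hence $\vol(K)$, is estimated in polynomial time with failure probability at most $0.12$. Since $\rho\ge c\sqrt n/\ell^{3/2}$ and $k\log n=O(n)$, the number of random bits is at most
\[
n\log_2n-\tfrac d2\log_2n+\tfrac d2\log_2(1/\eps)+Cn\log\ell\ \le\ \beta+Cn\log\ell .
\]

{\bf Surface area.}
Return to the original coordinates, and let $\sigma=\vol(\partial K)/\vol(K)$. By Steiner's formula and the Alexandrov--Fenchel inequalities \cite{Schneider},
\begin{equation}\label{eq:steiner}
v(t):=\frac{\vol(K+tB^n)}{\vol(K)}=1+\sigma t+\sum_{j\ge2}c_jt^j,\qquad 0\le c_j\le\sigma^j/j! .
\end{equation}
If $r$ is the inradius of $K$, then $r/n\le1/\sigma\le r$. The ellipsoid method determines $r$ within a factor $n^2$. We can therefore list $O(\log n)$ consecutive powers of two, the first at most $1/(4\sigma)$ and the last at least $2/\sigma$.

Let $m=\lceil C\log(1/\eps)\rceil$ and $\eps_1=c\eps/m^2$, with $C$ so large that $2/(m+1)!\le\eps_1$. For every listed $\tau$ and every $u\in\{0,1/(4m^2),\dots,1\}$, estimate $\vol(K+u\tau B^n)$ with relative error $\eps_1/10$. These bodies are fixed in advance. By (F2) and a union bound, a single seed of $\beta+Cn\log\ell$ bits serves for all of them.

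Select the listed $\tau$ just before the first one whose estimate of $v(\tau)$ exceeds $1.9$. Since $1+\sigma t\le v(t)\le e^{\sigma t}$, we have $1/4\le\sigma\tau\le1$. By \eqref{eq:steiner}, $v(u\tau)$ is within $\eps_1$ of its Taylor polynomial $f(u)$ of degree $m$ on $[0,1]$. Our estimates of $v(u\tau)$ are thus within $2\eps_1$ of $f$. By linear programming, find a polynomial $\hat f$ of degree at most $m$ that is within $2\eps_1$ of these estimates.

Markov's polynomial inequality says that $\max|h'|\le2m^2\max|h|$ on $[0,1]$ for $h$ of degree at most $m$. The difference $h=\hat f-f$ is at most $4\eps_1$ in absolute value at the nodes, which have spacing $1/(4m^2)$. Hence $\max|h|\le8\eps_1$ and
\[
|\hat f'(0)-\sigma\tau|\le16m^2\eps_1\le64m^2\eps_1\,\sigma\tau .
\]
This determines $\sigma$, and so $\vol(\partial K)$, with relative error $\eps$. Part (a) is proved.

{\bf Fewer bits.}
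Reduce the failure probability in (a) to $1/8$ by (F2). If the seed is longer than $b$, choose $b$ of its bits at random, run through all values of the others, and output the median. By Markov's inequality, more than half of the runs are accurate with probability at least $3/4$. The median can be found in polynomial space by repeating the enumeration within a binary search. This proves (b).
\end{proof}

\end{document}
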